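\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mbar}{\overline{\operatorname{M}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}
\title[Nef divisors on pointed trees of projective spaces]{Nef divisors and fibrations on the moduli of \\ pointed trees of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the fibration problem for the Chen--Gibney--Krashen spaces $T_{d,n}$, the higher-dimensional versions of $\Mbar_{0,n+1}$, for all $d\ge 2$ and all $n$. Every nef divisor on $T_{d,n}$ is the pullback of a big and nef divisor along a surjective product of forgetful maps. Hence every fibration is such a product followed by a birational morphism, and every nef $\QQ$-divisor is abundant. We deduce a similar classification for the Fulton--MacPherson spaces $X[n]$, where $X$ is any smooth projective variety of dimension at least two and Picard number one that contains a line.
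\end{abstract}

\maketitle

\section{Introduction}
A moduli space of pointed objects comes with an obvious supply of fibrations, namely the maps that forget some of the points. The \emph{fibration problem} asks whether there are any others. Gibney, Keel, and Morrison answered it for $\Mbar_{g,n}$ with $g\ge 2$, by showing that a nef divisor is either big or pulled back along a forgetful map \cite[Theorem 0.9]{GKM02}. In genus zero one must allow products of forgetful maps, and Bruno and Mella conjecture that every fibration of $\Mbar_{0,n}$ factors through such a product. Building on \cite{FG03}, they prove this for $n\le 7$, for targets of small dimension, and for fibrations whose fibers are linear in a Kapranov model \cite{BM11}. One obstacle is that nef divisors in genus zero are poorly understood: they need not be effective sums of boundary divisors \cite{Pix13}, and they are not characterized by their degrees on one-dimensional strata \cite{Ale26}.

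The space $\Mbar_{0,n+1}$ is the first member, $d=1$, of a series of smooth projective varieties $T_{d,n}$ introduced by Chen, Gibney, and Krashen \cite{CGK09}. These compactify the space of $n$ distinct points in $\CC^d$ up to translation and homothety, and they are the pieces from which the boundary of a Fulton--MacPherson space $X[n]$ is built \cite{FM94}. For $d\ge 2$ we (1) describe the nef divisors on $T_{d,n}$ that fail to be big, (2) classify the fibrations of $T_{d,n}$, and (3) do the same for $X[n]$, for a class of $d$-folds $X$ that includes projective spaces and Grassmannians. Our method does not apply when $d=1$, and we do not prove the Bruno--Mella conjecture itself.

We work over $\CC$. Divisors have real coefficients and are taken up to numerical equivalence. A \emph{fibration} is a surjective morphism with connected fibers onto a normal projective variety.

\subsection{Nef divisors}
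Fix $d\ge 2$ and $n \ge 2$. Put $N=\{1,\ldots,n\}$, and write $T_N$ for $T_{d,n}$. For each $R\subseteq N$ with $|R|\ge 2$ there is a morphism $\pi_R:T_N\rightarrow T_R$ forgetting the points outside $R$. A family $\mc{R}$ of such subsets gives a morphism
\[\pi_{\mc{R}}: T_N\longrightarrow \prod_{R\in\mc{R}}T_R,\]
where the empty product is a point. Our main result is the following.

\begin{theorem}\label{thm:nef}
Let $L$ be a nef divisor on $T_{d,n}$, where $d\ge 2$. There is a family $\mc{R}$, any two members of which share at most one element, such that $\pi_{\mc{R}}$ is a fibration and
\[L=\sum_{R\in\mc{R}}\pi_R^*L_R,\]
with each $L_R$ big and nef on $T_R$.
\end{theorem}

The proof does not require a description of the nef cone. Nor can it proceed by writing $L$ as an effective sum of boundary divisors, since for $d\ge 2$ the boundary is contracted by a birational morphism to projective space. Instead we use a $\Gm$-action on $T_{d,n}$. As in the variation of GIT quotients \cite{Tha96,DH98}, the fixed locus determines finitely many critical weights for $L$. The sections whose weights stay away from one critical value have a base locus whose invariant curves we can control. A comparison of volumes then gives a criterion for bigness, Theorem \ref{thm:big}.

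\subsection{Fibrations}
Applying Theorem \ref{thm:nef} to semi-ample divisors solves the fibration problem.

\begin{corollary}\label{cor:fibration}
Every fibration $f:T_{d,n}\rightarrow Y$, with $d\ge 2$, factors as
\[T_{d,n}\overset{\pi_{\mc{R}}}{\longrightarrow}\prod_{R\in\mc{R}}T_R\overset{g}{\longrightarrow}Y,\]
where $\pi_{\mc{R}}$ is a fibration and $g$ is a birational morphism.
\end{corollary}

The dimension of the target can be read off from the divisor class. For $S\subseteq N$ with $|S|\ge 2$, the relative position of the points in $S$ defines a morphism $\varphi_S$ from $T_N$ to a projective space, and the classes $h_S=\varphi_S^*\mc{O}(1)$ form a basis of the Picard group (see \S\ref{section:setup}).

\begin{corollary}\label{cor:dimension}
Let $L=\sum c_Sh_S$ be nef on $T_{d,n}$, with $d\ge 2$. The numerical dimension of $L$ is the dimension of the image of $\prod_{c_S\ne 0}\varphi_S$. If $L$ is a $\QQ$-divisor, then this is also its Iitaka dimension. In particular, every nef $\QQ$-divisor has an effective multiple.
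\end{corollary}

Thus the numerical dimension of a nef divisor depends only on which of its coefficients vanish. Computing it is a question about parallel redrawings, a classical topic in rigidity theory \cite{Whi96}.

\subsection{Fulton--MacPherson spaces}
For a curve $C$ of genus other than one, the dominant morphisms $C[n]\rightarrow C[k]$ were classified by Massarenti \cite{Mas17}. In higher dimension, Theorem \ref{thm:nef} lets us treat arbitrary targets.

Besides the forgetful maps $X[N]\rightarrow X[U]$, for $U\subseteq N$, there is one more construction when $X=\PP^d$: one may forget a point but remember the line joining it to another. Let $\mc{G}$ be a set of two-element subsets of $N$, none contained in $U$, such that each element of $N\setminus U$ lies in at most one of them. Let $\PP^d[U,\mc{G}]$ parameterize a point $x\in\PP^d[U]$ together with lines $\Lambda_\gamma\subseteq\PP^d$, for $\gamma\in\mc{G}$, such that $x_j\in\Lambda_\gamma$ whenever $j\in\gamma\cap U$. Taking the line spanned by each pair gives a morphism $\PP^d[N]\rightarrow\PP^d[U,\mc{G}]$.

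\begin{theorem}\label{thm:FM}
Let $X\subseteq\PP^r$ be a smooth projective variety of dimension $d\ge 2$ and Picard number one that contains a line. Every nef divisor on $X[N]$ is the pullback of a big and nef divisor along a map
\begin{enumerate}
\item $X[N]\rightarrow X[U]$, if $X$ is not a linear subspace;
\item $\PP^d[N]\rightarrow\PP^d[U,\mc{G}]$, if $X=\PP^d$ is a linear subspace.
\end{enumerate}
Every fibration of $X[N]$ is one of these maps followed by a birational morphism.
\end{theorem}

\bigskip

{\em Organization of the paper:} In \S\ref{section:trees} we encode divisors on $T_{d,n}$ by set functions, derive the inequalities that nefness imposes on them, and study products of forgetful maps. The criterion for bigness is proved in \S\ref{section:big}. We deduce Theorem \ref{thm:nef} and its corollaries in \S\ref{section:nef}, and Theorem \ref{thm:FM} in \S\ref{section:FM}.

\section{Pointed trees of projective spaces}\label{section:trees}
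This section has two results that are used later: an inequality for nef divisors, Lemma \ref{lem:packing}, and a construction of forgetful fibrations, Lemma \ref{lem:rigid}.

\subsection{Setup}\label{section:setup}
We recall some facts from \cite{FM94,CGK09}. Let $V=\CC^d$. For $S\subseteq N$ with $|S|\ge 2$, let $\PP_S$ be the space of lines in $V^S/V$, where $V$ is embedded diagonally. A point of $\PP_S$ is a nonconstant configuration $S\rightarrow V$ up to translation and homothety, and is called a \emph{screen}. Let $T_N^\circ\subseteq\PP_N$ be the locus of injective configurations. Then $T_N$ is the closure of $T_N^\circ$ in $\prod_S\PP_S$, and $\varphi_S:T_N\rightarrow\PP_S$ is the projection.

The variety $T_N$ is smooth, and $\varphi_N$ is an iterated blow-up along the strict transforms of the diagonals $\Delta_I$, for $2\le|I|<n$, on which the points of $I$ coincide. If $\delta_I$ denotes the exceptional divisor over $\Delta_I$, then
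\[h_S=h_N-\sum_{S\subseteq I\subsetneq N}\delta_I.\]
So the $h_S$ form a basis of $\operatorname{Pic}(T_N)$. We define the \emph{set function} of $L=\sum c_Sh_S$ by
\[m(I)=\sum_{S\subseteq I}c_S\qquad(I\subseteq N).\]
It vanishes for $|I|\le 1$, and it determines $L$, since
\begin{equation}\label{eq:mult}
L=m(N)h_N-\sum_{2\le|I|<n}m(I)\delta_I.
\end{equation}

A point of $T_N$ is a rooted tree with leaves $N$, in which each internal vertex $v$ has a set $N_v$ of at least two children and carries an injective screen $N_v\rightarrow V$. Let $A_j\subseteq N$ be the set of leaves descending from $j\in N_v$, and put $A_J=\bigcup_{j\in J}A_j$. To evaluate $\varphi_S$, take the lowest common ancestor $v$ of $S$, and place each $i\in S\cap A_j$ at the position of $j$ in the screen of $v$.

The closure of the stratum of points with a given tree is $\prod_vT_{N_v}$. If $v$ is the lowest common ancestor of $S$, then $h_S$ restricts to the class $h_J$ on the factor $T_{N_v}$, where $J=\{j\in N_v: S\cap A_j\ne\emptyset\}$. Hence $L$ restricts to a sum of pullbacks of divisors $L_v$ on $T_{N_v}$, with set functions
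\begin{equation}\label{eq:restrict}
m_v(J)=m(A_J)-\sum_{j\in J}m(A_j).
\end{equation}
If $L$ is nef, then so is each $L_v$. In particular, taking a vertex whose children are the elements of $R\subseteq N$, we see that
\[L_R:=\sum_{S\subseteq R}c_Sh_S\]
is nef on $T_R$. The set function of $\pi_R^*L_R$ is $I\mapsto m(I\cap R)$.

\subsection{Inequalities for nef divisors}
The second inequality below is the familiar one given by F-curves on $\Mbar_{0,n+1}$ (cf. \cite{GKM02}). The first requires $d\ge 2$.

\begin{lemma}\label{lem:ineq}
Let $m$ be the set function of a nef divisor. For disjoint $A,B,C\subseteq N$,
\begin{align*}
m(A\cup B)&\ge m(A)+m(B),\\
m(A\cup B\cup C)+m(A)+m(B)+m(C)&\ge m(A\cup B)+m(A\cup C)+m(B\cup C).
\end{align*}
\end{lemma}

\begin{proof}
Each inequality is an equality if one of the sets in it is empty, so assume they are nonempty. If a vertex $v$ has two children, with leaf sets $A$ and $B$, then $T_{N_v}=\PP^{d-1}$, and $L_v$ has degree $m(A\cup B)-m(A)-m(B)$. This gives the first inequality.

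Now let $v$ have three children, with leaf sets $A,B,C$. Consider the closure in $T_{N_v}$ of the configurations lying on a fixed line in $V$. This is a curve on which $h_{N_v}$ has degree one and the other three basis classes have degree zero. So the coefficient of $h_{N_v}$ in $L_v$ is nonnegative. By (\ref{eq:restrict}), this is the second inequality.
\end{proof}

Call a family $\mc{B}$ of subsets of $N$ \emph{linear} if any two of its members share at most one element. For such a family, put
\[m^{\mc{B}}(I)=m(I)-\sum_{B\in\mc{B}}m(I\cap B).\]

\begin{lemma}\label{lem:packing}
If $m$ is the set function of a nef divisor and $\mc{B}$ is linear, then $m^{\mc{B}}$ is nondecreasing with respect to inclusion. In particular $m^{\mc{B}}\ge 0$.
\end{lemma}

\begin{proof}
Fix $i\in N$, and put $\partial(A)=m(A\cup\{i\})-m(A)$ for $A\subseteq N\setminus\{i\}$. By Lemma \ref{lem:ineq}, we have $\partial\ge 0$, and $\partial(A\cup A')\ge\partial(A)+\partial(A')$ for disjoint $A,A'$. If $i\notin I$, then
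\[m^{\mc{B}}(I\cup\{i\})-m^{\mc{B}}(I)=\partial(I)-\sum_{B\ni i}\partial(I\cap B).\]
The sets $I\cap B$ in this sum are disjoint, so the right side is nonnegative.
\end{proof}

\subsection{Products of forgetful maps}
Let $\mc{S}$ be a family of subsets of $N$, each of size at least two. Put $h_{\mc{S}}=\sum_{S\in\mc{S}}h_S$ and $\varphi_{\mc{S}}=\prod_{S\in\mc{S}}\varphi_S$. For an injective configuration $x\in V^N$, the space of parallel redrawings is
\[K_{\mc{S}}(x)=\{y\in V^N : \text{for each } S\in\mc{S} \text{ there is } \lambda_S\in\CC \text{ with } y-\lambda_Sx \text{ constant on } S\}.\]
From now on we take $x$ general, so that each of these finitely many vector spaces has its generic dimension. The fiber of $\varphi_{\mc{S}}$ through $x$ meets $T_N^\circ$ in a dense open subset of $\PP(K_{\mc{S}}(x)/V)$. No component of a general fiber lies in the boundary, so this fiber is irreducible. We denote it by $F_{\mc{S}}$.

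\begin{lemma}\label{lem:fiber}
Let $L$ be nef. Then $L+h_{\mc{S}}$ is big if and only if $L^{\dim F_{\mc{S}}}\cdot F_{\mc{S}}>0$.
\end{lemma}

\begin{proof}
A big divisor restricts to a big divisor on a general fiber, and $h_{\mc{S}}$ is trivial there. Conversely, let $k$ be the dimension of the image of $\varphi_{\mc{S}}$. Then $h_{\mc{S}}^k$ is numerically a positive multiple of $F_{\mc{S}}$, and the top self-intersection of $L+h_{\mc{S}}$ is at least $L^{\dim F_{\mc{S}}}\cdot h_{\mc{S}}^k$.
\end{proof}

\begin{definition}
A set $R\subseteq N$ with $|R|\ge 2$ is \emph{$\mc{S}$-rigid} if $K_{\mc{S}\cup\{R\}}(x)=K_{\mc{S}}(x)$.
\end{definition}

The next lemma is a form of the decomposition of a generic framework into rigid components (cf. \cite{Whi96}). We include a proof.

\begin{lemma}\label{lem:rigid}
The family $\mc{R}$ of maximal $\mc{S}$-rigid sets is linear, and $\pi_{\mc{R}}$ is a fibration with general fiber $F_{\mc{S}}$.
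\end{lemma}

\begin{proof}
Two common elements of two rigid sets force the corresponding scalars $\lambda$ to agree, so that the union is rigid. Hence $\mc{R}$ is linear. Each member of $\mc{S}$ lies in a member of $\mc{R}$, so $K_{\mc{R}}(x)=K_{\mc{S}}(x)$. Since $T_R\rightarrow\PP_R$ is an isomorphism over $T_R^\circ$, the general fiber of $\pi_{\mc{R}}$ is $F_{\mc{S}}$. By Stein factorization, it remains only to show that $\pi_{\mc{R}}$ is dominant. For this it suffices to show that the linear map
\[\Phi_x:V^N\oplus\CC^{\mc{R}}\longrightarrow\bigoplus_{R\in\mc{R}}V^R/V,\qquad(y,\lambda)\longmapsto(y|_R-\lambda_Rx|_R)_R,\]
is surjective, since then $\varphi_{\mc{R}}$ is a submersion at $x$.

Suppose not. Choose a nonzero functional $\omega=(\omega_R)$ annihilating the image, with minimal support $\mc{R}'=\{R:\omega_R\ne 0\}$. Annihilating the image means that
\begin{equation}\label{eq:stress}
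\sum_R\omega_R(u|_R)=0 \text{ for all } u\in V^N,\qquad\omega_R(x|_R)=0 \text{ for all } R.
\end{equation}
The first condition gives $|\mc{R}'|\ge 2$. By minimality, $\mc{R}'$ cannot be divided into two nonempty subfamilies with disjoint unions.

Let $(y,\lambda)\in\ker\Phi_x$ and $u\in V^N$. The rank of $\Phi$ is constant near $x$, so $(y,\lambda)$ extends to a smooth family of elements of $\ker\Phi_{x+su}$ for small $s$. Differentiating at $s=0$ shows that $(\lambda_Ru|_R)_R$ lies in the image of $\Phi_x$. Therefore $(\lambda_R\omega_R)_R$ also satisfies (\ref{eq:stress}). By minimality, $\lambda_R$ takes a single value $\lambda_0$ on $\mc{R}'$. So $y-\lambda_0x$ is constant on each member of $\mc{R}'$, and hence on their union. This holds for all $y\in K_{\mc{S}}(x)$. Thus the union is rigid, which contradicts the maximality of the members of $\mc{R}'$.
\end{proof}

\section{A criterion for bigness}\label{section:big}
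In this section we prove the following result. Its point is that the positivity hypothesis concerns only the subvariety $T_S$ of $T_N$; the divisor $L-\varepsilon h_S$ need not be nef on $T_N$.

\begin{theorem}\label{thm:big}
Let $L$ be a nef divisor on $T_N$, and let $S\subseteq N$ with $|S|\ge 2$. Suppose that $L_S-\varepsilon h_S$ is nef on $T_S$ for some $\varepsilon>0$. If $L+h_S$ is big, then $L$ is big.
\end{theorem}

We fix $L$, $S$, and $\varepsilon$ for the rest of the section. Decreasing $\varepsilon$, we may assume that it is rational. The set function of $L_S-\varepsilon h_S$ agrees with $m$ on proper subsets of $S$, and takes the value $m(S)-\varepsilon$ on $S$. So Lemma \ref{lem:packing} gives
\begin{equation}\label{eq:gap}
m(S)-\sum_{B\in\mc{P}}m(B)\ge\varepsilon
\end{equation}
for every partition $\mc{P}$ of $S$ into at least two parts. In particular $m(S)>0$.

\subsection{Setup}
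Since $d\ge 2$, we can write $V=V_0\oplus V_1$ with both summands nonzero. Let $\Gm$ act with weight $j$ on $V_j$. This induces actions on $T_N$ and on each $\PP_I$. A screen is fixed exactly when it lies, up to translation, in $V_0$ or in $V_1$. We then say that it has \emph{type} $0$ or $1$, respectively. A point of $T_N$ is fixed exactly when the screen at each of its vertices is fixed.

Linearize $h_I$ so that the linear forms in the $V_j$-coordinates have weight $j$. This linearizes every line bundle on $T_N$. For a divisor $A=\sum b_Ih_I$ and a fixed point $q$, put
\[\mu_A(q)=\sum_{\varphi_I(q)\text{ of type }1}b_I.\]
This function is locally constant on the fixed locus, so it takes finitely many values. If $A$ is integral, then a homogeneous section of $A$ that does not vanish at $q$ has weight $\mu_A(q)$. Grouping the sets $I$ by their lowest common ancestor in the tree of $q$ gives
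\begin{equation}\label{eq:weight}
\mu_L(q)=\sum_{v\text{ of type }1}m_v(N_v),
\end{equation}
and every term is nonnegative by Lemma \ref{lem:packing}.

Choose a fixed point $p$ as follows. One vertex has the elements of $S$ as its children, and has type $1$. If $S\ne N$, then this vertex and the remaining leaves are the children of a root of type $0$. Thus $\mu_L(p)=m(S)$. Put
\[z=\varphi_S(p),\qquad Z=\varphi_S^{-1}(z),\]
and note that $z$ is an injective screen. Finally, let $\Gamma$ be the set of $x\in T_N$ such that $\mu_L$ takes the value $m(S)$ at both $\lim_{t\rightarrow 0}t\cdot x$ and $\lim_{t\rightarrow\infty}t\cdot x$. We have $p\in\Gamma$. Also $\Gamma\ne T_N$, because $\mu_L$ vanishes at a fixed point all of whose vertices have type $0$.

\subsection{Proof of Theorem \ref{thm:big}}
There are four steps. We bound the degree of $L$ on the invariant curves in $\Gamma$ that meet $Z$, and we exhibit $\Gamma$ as a base locus. Together these allow us to subtract a divisor lying over $Z$ from an ample approximation of $L$, without losing nefness. We then compare volumes.

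\subsubsection{Invariant curves}

\begin{lemma}\label{lem:curves}
Let $C\subseteq\Gamma$ be an irreducible, $\Gm$-invariant, complete curve that meets $Z$. Then $L\cdot C\ge\varepsilon\,h_S\cdot C$.
\end{lemma}

\begin{proof}
We may assume that $\varphi_S(C)$ is a curve. Let $q$ be a general point of $C$, and let $v$ be the lowest common ancestor of $S$ in the tree of $q$. Since $z\in\varphi_S(C)$, the screen $\varphi_S(q)$ is injective. So the elements of $S$ descend from distinct children of $v$, and we may also regard $S$ as a subset of $N_v$.

First suppose that $C$ is fixed pointwise. We claim that the function
\begin{equation}\label{eq:difference}
J\longmapsto m_v(J)-m(J\cap S)
\end{equation}
is nondecreasing on subsets of $N_v$. Indeed, let $j\notin J$ and put $\mc{B}=\{A_J,A_j\}$. Since $|A_j\cap S|\le 1$, equation (\ref{eq:restrict}) and Lemma \ref{lem:packing} give
\begin{align*}
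m_v(J\cup\{j\})-m_v(J)=m^{\mc{B}}(A_J\cup A_j)&\ge m^{\mc{B}}\big((A_J\cup A_j)\cap S\big)\\
&=m\big((J\cup\{j\})\cap S\big)-m(J\cap S).
\end{align*}
Now $\varphi_S(C)$ is a connected set of fixed points containing $z$, so $v$ has type $1$. As $q\in\Gamma$, equation (\ref{eq:weight}) gives $m_v(N_v)\le\mu_L(q)=m(S)$. Thus the function (\ref{eq:difference}) is zero at $\emptyset$ and nonpositive at $N_v$, so it vanishes identically. This says that $L_v$ is the pullback of $L_S$ along $T_{N_v}\rightarrow T_S$. Hence $L_v-\varepsilon h_S$ is nef. It follows that $L-\varepsilon h_S$ is nef on the closure $\prod_wT_{N_w}$ of the stratum of $q$, and this closure contains $C$.

Otherwise $C$ is the closure of the orbit of $q$. If $\varphi_I(q)$ is not fixed, then it has trivial stabilizer and its orbit closure is a line. So $h_I\cdot C$ is $0$ or $1$ according as $\varphi_I(q)$ is fixed or not. For each vertex $w$ of the tree of $q$, let $\mc{B}_w$ consist of the fibers of the two coordinate maps $N_w\rightarrow V_0$ and $N_w\rightarrow V_1$ of its screen. This family is linear, because the screen is injective. The restriction of the screen to $J\subseteq N_w$, with $|J|\ge 2$, is fixed exactly when $J$ lies in a member of $\mc{B}_w$, and that member is then unique. Therefore
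\[L\cdot C=\sum_wm_w^{\mc{B}_w}(N_w)\ge m_v^{\mc{B}_v}(S),\]
where the inequality is Lemma \ref{lem:packing} for the nef divisors $L_w$.

The point $z$ is the fixed point of type $1$ on the line $\varphi_S(C)$, so it is the $V_1$-component of $\varphi_S(q)$. Hence the $V_1$-coordinate is injective on $S$. The fibers of the $V_0$-coordinate form a partition $\mc{P}$ of $S$, which has at least two parts because $\varphi_S(q)$ is not fixed. Using (\ref{eq:restrict}), Lemma \ref{lem:packing} for the family $\{A_B\}_{B\in\mc{P}}$, and (\ref{eq:gap}), we obtain
\[m_v^{\mc{B}_v}(S)=m(A_S)-\sum_{B\in\mc{P}}m(A_B)\ge m(S)-\sum_{B\in\mc{P}}m(B)\ge\varepsilon.\]
Since $h_S\cdot C=1$, this is the required bound.
\end{proof}

\subsubsection{A linear system with base locus $\Gamma$}
Choose $\eta>0$ such that every value of $\mu_L$ other than $m(S)$ differs from $m(S)$ by more than $3\eta$. Let $b\ge 1$ bound the absolute values of the weights of $\Gm$ on the cotangent space at $p$.

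Let $A$ be a $\QQ$-divisor such that $A-L$ is ample, and so close to $L$ that $|\mu_A-\mu_L|<\eta$ on the fixed locus. Such divisors exist arbitrarily close to $L$, and they are ample. Choose an integer $k>0$ with $kA$ very ample and $k\varepsilon\in\mathbb{Z}$. Let $W\subseteq H^0(T_N,kA)$ be the span of the homogeneous sections whose weight $j$ satisfies $|j/k-m(S)|\ge 2\eta$.

\begin{lemma}\label{lem:base}
The base locus of $W$ is $\Gamma$ as a set, and every section in $W$ vanishes to order at least $k\eta/b$ at $p$.
\end{lemma}

\begin{proof}
Embed $T_N$ by a homogeneous basis of $H^0(T_N,kA)$. The least and greatest weights of the coordinates that are nonzero at $x$ are the values of $k\mu_A$ at the two limits of $x$. If $x\in\Gamma$, both are within $k\eta$ of $km(S)$, so $x$ is a base point of $W$. If $x\notin\Gamma$, one of them differs from $km(S)$ by more than $2k\eta$, so $x$ is not a base point.

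Let $s\in W$ be nonzero and homogeneous, and let $s_0$ be a homogeneous section of $kA$ that does not vanish at $p$. The weight of $s/s_0$ has absolute value at least $k\eta$. If $s$ has order $a$ at $p$, then this weight occurs in the $a$-th symmetric power of the cotangent space. So $ab\ge k\eta$.
\end{proof}

\subsubsection{A nef divisor on a blow-up}
Let $\mathfrak{a}$ be the base ideal of $W$, and let $\mathfrak{b}$ be the ideal generated by the pullback along $\varphi_S$ of the ideal of $z$. Both are nonzero and invariant. Let $\rho:\widetilde{T}\rightarrow T_N$ be the normalized blow-up of $\mathfrak{a}\cdot\mathfrak{b}\cdot(\mathfrak{a}+\mathfrak{b}^{k\varepsilon})$. The action lifts to $\widetilde{T}$. Define effective $\QQ$-Cartier divisors $G$, $G'$, and $M$ on $\widetilde{T}$ by
\[\mathfrak{a}\,\mc{O}_{\widetilde{T}}=\mc{O}(-kG),\qquad\mathfrak{b}\,\mc{O}_{\widetilde{T}}=\mc{O}(-G'),\qquad(\mathfrak{a}+\mathfrak{b}^{k\varepsilon})\,\mc{O}_{\widetilde{T}}=\mc{O}(-kM).\]
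Then $G-M$ and $\varepsilon G'-M$ are effective and have disjoint supports. The divisors $\rho^*A-G$ and $\rho^*h_S-G'$ are semi-ample, the latter because $z$ is cut out by linear forms.

\begin{lemma}\label{lem:nefblowup}
The divisor $\rho^*A-M$ is nef.
\end{lemma}

\begin{proof}
Every curve on $\widetilde{T}$ degenerates under $\Gm$ to an effective sum of invariant curves (cf. \cite{Hir84}), so it suffices to consider an irreducible invariant curve $C$. If $C\not\subseteq\Supp(G-M)$, then
\[(\rho^*A-M)\cdot C\ge(\rho^*A-G)\cdot C\ge 0.\]
Suppose that $C\subseteq\Supp(G-M)$. Then $\rho(C)\subseteq\Gamma$ by Lemma \ref{lem:base}. Moreover $C$ is disjoint from $\Supp(\varepsilon G'-M)$, so $M\cdot C=\varepsilon G'\cdot C$. If $\rho(C)$ misses $Z$, this number is zero and we are done. If $\rho(C)$ meets $Z$, we write
\[(\rho^*A-M)\cdot C=\rho^*(A-L)\cdot C+\rho^*(L-\varepsilon h_S)\cdot C+\varepsilon(\rho^*h_S-G')\cdot C.\]
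The first and third terms are nonnegative. The second is zero if $\rho(C)$ is a point, and is nonnegative by Lemma \ref{lem:curves} otherwise.
\end{proof}

\subsubsection{Comparison of volumes}
We use that the volume is continuous, and that the volume of a nef divisor is its top self-intersection \cite[\S2.2]{Laz04}. We also use the following case of a theorem of Fulger, Koll\'ar, and Lehmann \cite[Theorem A]{FKL16}: if $D$ is a big and nef $\RR$-divisor on a smooth projective variety and $E$ is a nonzero effective $\RR$-divisor, then $\vol(D-E)<\vol(D)$.

Put $e=\dim T_N$. Since $M\le\varepsilon G'$, the morphism $\varphi_S\circ\rho$ maps $\Supp M$ to the point $z$. So every intersection number containing both $M$ and $\rho^*h_S$ as factors is zero. Expanding, and then using Lemma \ref{lem:nefblowup}, we find
\begin{equation}\label{eq:compare}
(A+h_S)^e-\big(\rho^*(A+h_S)-M\big)^e=A^e-(\rho^*A-M)^e\le A^e.
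\end{equation}

Let $\sigma$ be the blow-up of $T_N$ at $p$, with exceptional divisor $E$, and put $\theta=\min\{\eta/b,\varepsilon\}$. This number does not depend on $A$. By Lemma \ref{lem:base}, and since $p\in Z$, the ideal $\mathfrak{a}+\mathfrak{b}^{k\varepsilon}$ has order at least $k\theta$ at $p$. Hence, for $l$ divisible by $k$, a section of $l(\rho^*(A+h_S)-M)$ is a section of $l(A+h_S)$ with order at least $l\theta$ at $p$. As $\rho^*(A+h_S)-M$ is nef, we get
\[\big(\rho^*(A+h_S)-M\big)^e\le\vol\big(\sigma^*(A+h_S)-\theta E\big).\]
Substituting this into (\ref{eq:compare}) and letting $A$ tend to $L$ gives
\[L^e\ge\vol\big(\sigma^*(L+h_S)\big)-\vol\big(\sigma^*(L+h_S)-\theta E\big).\]
If $L+h_S$ is big, then the right side is positive by the result just quoted. So the nef divisor $L$ is big, and Theorem \ref{thm:big} is proved. \hfill $\Box$

\section{Nef divisors and fibrations on $T_{d,n}$}\label{section:nef}
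In this section we prove Theorem \ref{thm:nef} and its corollaries. We add classes $h_S$ to $L$ for as long as doing so cannot create bigness, and we show that at the end $L$ is a pullback.

\subsection{Proof of Theorem \ref{thm:nef}}
We use induction on $n$. Call a family $\mc{S}$ \emph{admissible} if bigness of $L+h_{\mc{S}}$ implies bigness of $L$. The empty family is admissible, so we can choose an admissible family $\mc{S}$ that is maximal with respect to inclusion. Let $\mc{R}$ be the family of maximal $\mc{S}$-rigid sets. By Lemma \ref{lem:rigid}, it is linear and $\pi_{\mc{R}}$ is a fibration.

We claim that $m^{\mc{R}}=0$. By Lemma \ref{lem:packing} we have $m^{\mc{R}}\ge 0$. If the claim fails, choose a minimal set $S$ with $\varepsilon:=m^{\mc{R}}(S)>0$. Then $|S|\ge 2$. By linearity, $m^{\mc{R}}$ vanishes on every subset of a member of $\mc{R}$. In particular it vanishes on every member of $\mc{S}$, so $S\notin\mc{S}$. By minimality of $S$, the set function of $L_S-\varepsilon h_S$ is $I\mapsto\sum_{R\in\mc{R}}m(I\cap R)$. In other words, on $T_S$ we have
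\[L_S-\varepsilon h_S=\sum_{R\in\mc{R},\ |R\cap S|\ge 2}\pi_{R\cap S}^*L_{R\cap S},\]
which is nef. So $(L+h_{\mc{S}})_S-\varepsilon h_S$ is nef as well, and Theorem \ref{thm:big} applies to $L+h_{\mc{S}}$. It shows that bigness of $L+h_{\mc{S}}+h_S$ implies bigness of $L+h_{\mc{S}}$, and hence of $L$. Thus $\mc{S}\cup\{S\}$ is admissible, a contradiction.

The claim says that $L=\sum_{R\in\mc{R}}\pi_R^*L_R$. If $\mc{R}=\{N\}$, then $F_{\mc{S}}$ is a point. In that case $L+h_{\mc{S}}$ is big by Lemma \ref{lem:fiber}, so $L$ is big and we are done. Otherwise every $R\in\mc{R}$ is a proper subset of $N$; for $n=2$ this means that $\mc{R}=\emptyset$ and $L=0$. By induction, the theorem holds for each nef divisor $L_R$, with some linear family $\mc{R}_R$ of subsets of $R$. The union of the $\mc{R}_R$ is linear. Its forgetful map is the composition of the fibrations $\pi_{\mc{R}}$ and $\prod_R\pi_{\mc{R}_R}$, so this union has the required properties. \hfill $\Box$

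\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:fibration}]
Let $H$ be ample on $Y$. By Theorem \ref{thm:nef}, we have $f^*H=\pi_{\mc{R}}^*B$, where $\pi_{\mc{R}}$ is a fibration and $B$ is big and nef. So $f$ contracts every fiber of $\pi_{\mc{R}}$, and by the rigidity lemma $f=g\circ\pi_{\mc{R}}$ for some morphism $g$. Since $g^*H=B$ is big, $g$ is generically finite. It is also surjective with connected fibers, so it is birational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dimension}]
Write $L=\pi_{\mc{R}}^*B$ with $B$ big and nef, and put $\nu=\dim\prod_{R\in\mc{R}} T_R$. Then $L$ has numerical dimension $\nu$. If $L$ is a $\QQ$-divisor then so is $B$, and since numerical and linear equivalence agree on $T_N$, the Iitaka dimension of $L$ is $\nu$ too.

Let $\mc{S}=\{S:c_S\ne 0\}$. As $L$ is pulled back along $\varphi_{\mc{S}}$, the image of $\varphi_{\mc{S}}$ has dimension at least $\nu$. On the other hand, each $S\in\mc{S}$ lies in a member of $\mc{R}$. So $\varphi_{\mc{S}}$ factors through $\pi_{\mc{R}}$, and its image has dimension at most $\nu$.
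\end{proof}

\begin{remark}
The hypothesis $d\ge 2$ enters through the splitting $V=V_0\oplus V_1$, and the results do not carry over verbatim to $d=1$. For $n=4$, consider the class with set function $m(I)=\max\{|I|-2,0\}$. On $T_{1,4}=\Mbar_{0,5}$ it defines the pencil of conics through four points of $\PP^2$, so it is nef but not big. Yet for a triple $S$ we have $L_S=h_S$, and $L+h_S$ is big. So Theorem \ref{thm:big} is false for $d=1$.
\end{remark}

\section{Application to Fulton--MacPherson spaces}\label{section:FM}
In this section we prove Theorem \ref{thm:FM}. We restrict a nef divisor on $X[N]$ to a copy of $T_N$, apply Theorem \ref{thm:nef} there, and carry the resulting effective divisors back to $X[N]$.

\subsection{Setup}
Let $X\subseteq\PP^r$ be as in Theorem \ref{thm:FM}. We recall from \cite{FM94} that $X[N]$ is an iterated blow-up of $X^N$ along the strict transforms of the diagonals $\Delta_I$, for $|I|\ge 2$, with exceptional divisors $D_I$. The ideal of $\Delta_S$ generates the ideal of $\sum_{I\supseteq S}D_I$, and each fiber of $D_N\rightarrow X$ is isomorphic to $T_N$. Let $H_i$ be the pullback of the hyperplane class from the $i$-th factor, and put
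\[\ell_S=\sum_{i\in S}H_i-\sum_{I\supseteq S}D_I.\]
This class is pulled back from $X[S]$, and it restricts to $h_S$ on $T_N$. For $S=\{i,j\}$, it is the pullback of the Pl\"ucker class along the morphism that sends a configuration to the line through $x_i$ and $x_j$.

The Albanese map of $X$ contracts a line. Since $X$ has Picard number one, this map is constant. So the classes $H_i$ span $N^1(X^N)$, and every divisor on $X[N]$ can be written as
\begin{equation}\label{eq:FMclass}
L=\sum_ia_iH_i+\sum_Sc_S\ell_S.
\end{equation}

\begin{lemma}\label{lem:FMnef}
If $L$ is nef, then every $a_i$ is nonnegative, and $\sum c_Sh_S$ is nef on $T_N$.
\end{lemma}

\begin{proof}
The second statement follows by restriction to $T_N$. For the first, fix a point of $X[N\setminus\{i\}]$ supported at a single point $o$ of a line in $X$. Let $C\subseteq X[N]$ be the curve obtained by moving $x_i$ along this line. Then $H_i\cdot C=1$, and $H_j\cdot C=0$ for $j\ne i$. If $i\notin S$, then $C$ maps to a point of $X[S]$, so $\ell_S\cdot C=0$. If $i\in S$, then the ideal of $\Delta_S$ restricts to the ideal of $o$ on the line, so $\ell_S\cdot C=1-1=0$. Hence $a_i=L\cdot C\ge 0$.
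\end{proof}

\begin{lemma}\label{lem:transfer}
If $\sum b_Sh_S$ is pseudo-effective on $T_N$, then $\sum b_S\ell_S$ is pseudo-effective on $X[N]$.
\end{lemma}

\begin{proof}
By linearity and continuity, we may assume that $\sum b_Sh_S$ is integral and effective. Let $m$ be its set function, so that
\[\sum_Sb_S\ell_S=\sum_ig_iH_i-\sum_{|I|\ge 2}m(I)D_I,\qquad\text{where } g_i=m(N)-m(N\setminus\{i\}).\]
By (\ref{eq:mult}), there is a nonzero translation-invariant polynomial $P$ on $V^N$, homogeneous of degree $m(N)$, with order at least $m(I)$ along each $\Delta_I$. This includes $I=N$, by homogeneity.

The degree of $P$ in $x_i$ is at most $g_i$. To see this, translate so that $x_j=0$ for some $j\ne i$, which does not change the degree in $x_i$. Every monomial then has degree at least $m(N\setminus\{i\})$ in the variables other than $x_i$.

Choose linear forms $s_0,\ldots,s_d$ on $\PP^r$ such that $u=(s_1/s_0,\ldots,s_d/s_0)$ is a dominant rational map from $X$ to $V$. Then
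\[P\big(u(x_1),\ldots,u(x_n)\big)\prod_is_0(x_i)^{g_i}\]
is a nonzero section of $\sum g_iH_i$ on $X^N$, with order at least $m(I)$ at the generic point of each $\Delta_I$. It defines an effective divisor in the required class.
\end{proof}

\subsection{Proof of Theorem \ref{thm:FM}}
The maps in the statement are fibrations. Indeed, their targets are smooth, they are dominant, and their general fibers are irreducible: in case (2) such a fiber is birational to a product of lines and copies of $\PP^d$.

Let $L$ be nef, and write it as in (\ref{eq:FMclass}). By Lemma \ref{lem:FMnef}, we can apply Theorem \ref{thm:nef} to $\sum c_Sh_S$. Let $\mc{R}$ be the resulting family, and let $\mc{E}$ be the set of pairs contained in a member of $\mc{R}$. Each $S$ with $c_S\ne 0$ lies in a member of $\mc{R}$. The divisors on the factors $T_R$ are big, so $\sum c_Sh_S-\varepsilon h_{\mc{E}}$ is pseudo-effective for some $\varepsilon>0$. By Lemma \ref{lem:transfer}, $L-Q$ is pseudo-effective, where
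\[Q=\sum_ia_iH_i+\varepsilon\sum_{\gamma\in\mc{E}}\ell_\gamma.\]
The divisor $Q$ is the pullback of an ample divisor along the morphism $\chi$ that records the points $x_i$ with $a_i>0$ and the lines spanned by the pairs in $\mc{E}$. Since $L$ and $Q$ are nef and $L-Q$ is pseudo-effective, we have $L^k\cdot H^{dn-k}\ge Q^k\cdot H^{dn-k}$ for every $k$ and every ample $H$. Hence the numerical dimension of $L$ is at least the dimension of the image of $\chi$.

Suppose that $X$ is not linear. Let $U$ be the union of the members of $\mc{R}$ and the set $\{i:a_i>0\}$. Then $L$ is pulled back from $X[U]$. A general secant line meets $X$ in finitely many points, so a general point of $X[U]$ is determined up to finite ambiguity by the data that $\chi$ records.

Suppose instead that $X=\PP^d$. Let $U$ consist of those $i$ that have $a_i>0$ or lie in at least two pairs of $\mc{E}$. Let $\mc{G}$ consist of the pairs of $\mc{E}$ not contained in $U$. Every member of $\mc{R}$ is contained in $U$ or belongs to $\mc{G}$, so $L$ is pulled back from $\PP^d[U,\mc{G}]$. Since $d\ge 2$, a point of a general configuration is the intersection of the lines joining it to two others. So a general point of $\PP^d[U,\mc{G}]$ is determined by the data that $\chi$ records.

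In both cases $L$ is the pullback of a nef divisor whose numerical dimension is the dimension of the target, so that divisor is big. The statement about fibrations now follows exactly as in the proof of Corollary \ref{cor:fibration}. \hfill $\Box$

\end{document}
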